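\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\La}{\mathcal{L}_a}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[NLS with inverse-square potential: a direct proof]{A direct proof of the scattering/blowup dichotomy for the focusing cubic NLS with inverse-square potential}
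\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Killip, Murphy, Visan, and Zheng found the sharp threshold between scattering and blowup for the three-dimensional focusing cubic NLS with potential $a|x|^{-2}$. We give a short proof of their theorem for all $a>-\frac14$. Scattering follows from one interaction Morawetz inequality, whose weight is symmetrized under $x\mapsto-x$ and whose errors are absorbed by Strichartz estimates. The proof uses no concentration compactness, no pointwise-in-time decay estimate, and no prior result for $a=0$. It also gives an explicit space-time bound.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{nls}\tag{$\text{NLS}_a$}
(i\partial_t-\La)u=-|u|^2u,\qquad u(0)=u_0\in H^1(\R^3),
\end{equation}
where $a>-\frac14$ and $\La$ is the Friedrichs extension of $-\Delta+a|x|^{-2}$ from $C_c^\infty(\R^3\setminus\{0\})$. Hardy's inequality $\||x|^{-1}f\|_{L^2}\le2\|\nabla f\|_{L^2}$ shows that $\La$ has form domain $H^1$ and that
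\[
\|f\|_{\dot H^1_a}^2:=\int_{\R^3}|\nabla f|^2+\tfrac{a}{|x|^2}|f|^2\,dx\sim\|\nabla f\|_{L^2}^2 .
\]
The mass and energy associated with \eqref{nls} are
\[
M(u):=\|u\|_{L^2}^2\qtq{and}E_a(u):=\tfrac12\|u\|_{\dot H^1_a}^2-\tfrac14\|u\|_{L^4}^4 .
\]

\begin{definition}[Solution, scattering]\label{D:solution}
A \emph{solution} on an interval $I\ni0$ is a function $u\in C(I;H^1)$ such that
\begin{equation}\label{duhamel}
u(t)=e^{-it\La}u_0+i\int_0^te^{-i(t-s)\La}(|u|^2u)(s)\,ds\qtq{for}t\in I.
\end{equation}
It is \emph{global} if $I=\R$. It \emph{scatters} if, in addition, there are $u_\pm\in H^1$ with $\|u(t)-e^{-it\La}u_\pm\|_{H^1}\to0$ as $t\to\pm\infty$.
\end{definition}

The definition in \cite{KMVZ} also asks that $(1+\La)^{1/2}u\in L^5_tL^{30/11}_x$ locally in time. This holds automatically (Proposition~\ref{P:LWP}), so the two notions agree.

Let $C_a\in(0,\infty)$ be the best constant in the Gagliardo--Nirenberg inequality
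\begin{equation}\label{GN}
\|f\|_{L^4}^4\le C_a\|f\|_{L^2}\|f\|_{\dot H^1_a}^3 .
\end{equation}
The thresholds of \cite{KMVZ} are
\begin{equation}\label{thresholds}
\K_a:=\tfrac43C_a^{-1}\qtq{and}\E_a:=\tfrac8{27}C_a^{-2}=\tfrac16\K_a^2 .
\end{equation}
Their equivalent description through ground states is recalled in Remark~\ref{R:Q}. Our purpose is to give a new proof of the following result of Killip, Murphy, Visan, and Zheng \cite[Theorem~1.4]{KMVZ}. The case $a=0$ is due to Duyckaerts, Holmer, and Roudenko \cite{DHR,HR}.

\begin{theorem}[Scattering/blowup dichotomy]\label{T:main}
Let $a>-\frac14$, let $u_0\in H^1(\R^3)$ obey $M(u_0)E_a(u_0)<\E_a$, and let $u$ be the maximal solution of \eqref{nls}.
\begin{itemize}
\item[(i)] If $\|u_0\|_{L^2}\|u_0\|_{\dot H^1_a}<\K_a$, then $u$ is global and scatters.
\item[(ii)] If $\|u_0\|_{L^2}\|u_0\|_{\dot H^1_a}>\K_a$, and either $u_0$ is radial or $xu_0\in L^2$, then $u$ blows up in finite time, both forward and backward.
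\end{itemize}
\end{theorem}

The proof is quantitative and yields the following supplement.

\begin{theorem}[Space-time bounds]\label{T:bound}
In case \textup{(i)}, suppose that $M(u_0)E_a(u_0)\le(1-\delta)\E_a$ with $0<\delta<1$. Then, for some $C=C(a)$,
\[
\|u\|_{L^8_tL^4_x(\R\times\R^3)}^8+\|u\|_{L^5_{t,x}(\R\times\R^3)}^5\le\exp\bigl(C\delta^{-1/2}\bigr).
\]
\end{theorem}

The difficulty lies in part (i). It is proved in \cite{KMVZ} by induction on energy; see \cite{LMM} for other powers and dimensions. That argument needs the harmonic analysis of $\La$ from \cite{KMVZZ}, convergence theorems for translates of $\La$, a stability theory, and linear and nonlinear profile decompositions. It also invokes \cite{DHR} for the profiles that drift away from the origin.

For $a=0$, Dodson and Murphy removed concentration compactness, first for radial data \cite{DM1} and then in general \cite{DM2}. They combine a Morawetz estimate, which makes the solution small at some times, with a scattering criterion based on the dispersive estimate. Zheng \cite{Zheng} carried the radial argument over to $\La$, and Dinh \cite{Dinh} extended the non-radial one to repulsive potentials of Kato class. Neither result covers Theorem~\ref{T:main}(i), and we know of no earlier proof of it that avoids concentration compactness. There are two obstacles. First, the potential contributes a term of size $\int|x|^{-3}|u|^2\,dx$ to the interaction Morawetz identity, and the energy does not control this. (Even in the defocusing case, the three-dimensional result of \cite{ZZ} assumes $a\ge0$.) Second, the $L^1\to L^\infty$ dispersive estimate is false for $a<0$.

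We deal with these obstacles by the following two observations.

\emph{Reflection.} In place of the usual two-particle weight $w(x-y)$ we use
\[
w(x-y)+w(x+y),
\]
with $w$ even and convex. This is still convex, and its $x$-gradient vanishes at $x=0$ for every $y$. The singularity $|x|^{-3}$ therefore drops to $|x|^{-2}$. Up to errors, the resulting term is bounded below by exactly the potential energy that the sharp inequality \eqref{GN} calls for.

\emph{Absorption.} Normalize $M(u)=1$ and let $Z=\int_I\|u\|_{L^4}^8\,dt$. With a weight adapted to the length scale $R$, we obtain $\sqrt\delta\,Z\lesssim R+\text{(error at scale $R$)}$. The sum of the errors over \emph{all} dyadic $R$ is bounded by the square of an $L^2$-level Strichartz norm, and this is $O(1+Z)$. Adding up $J$ scales gives
\[
\sqrt\delta\,JZ\lesssim2^J+Z,
\]
which bounds $Z$ once $J$ is large. No scattering criterion is needed. The argument occupies Sections~\ref{S:morawetz} and~\ref{S:scattering}, and even for $a=0$ it is considerably shorter than that of \cite{DM2}.

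Several ingredients are borrowed. Interaction Morawetz inequalities originate in \cite{CKSTT}. Their use in focusing problems, with a localized Gagliardo--Nirenberg inequality and an average over scales, is due to Dodson \cite{Dodson2} and Dodson--Murphy \cite{DM2}; the latter is the work closest to ours. Where \cite{DM2} uses local Galilean boosts, we use the familiar splitting of the kinetic term into amplitude and velocity parts (cf.\ \cite{CGT,PV}). Expressing coercivity through the $L^4$ norm follows \cite{DR,Dinh}. Controlling Morawetz errors by Strichartz norms that grow with the quantity being estimated is in the spirit of Dodson's long-time Strichartz estimates \cite{Dodson1}. Multipliers tailored to the location of a potential are familiar from $N$-body scattering \cite{Graf}, and one-particle weights $|x-c|+|x+c|$ with fixed $c$ were used for another purpose by Lafontaine \cite{Laf}. The proof of part (ii) is the classical virial argument \cite{Glassey,HR,OT}, and we claim no novelty for it.

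Apart from textbook facts and the Christ--Kiselev lemma, the only result we quote is the linear estimate of Lemma~\ref{L:BPST}. Section~\ref{S:prelim} derives the local theory and the virial identities from it. Section~\ref{S:var} contains the consequences of \eqref{GN}, and Section~\ref{S:blowup} treats blowup. The interaction Morawetz inequality is proved in Section~\ref{S:morawetz} and applied in Section~\ref{S:scattering}.

\section{Preliminaries}\label{S:prelim}

Constants $c$, $C$ and those implicit in $\lesssim$ depend only on $a$, unless stated otherwise. We write $A\wedge B=\min\{A,B\}$, $\jp x=(1+|x|^2)^{1/2}$, and $u_j=\partial_ju$, and we sum over repeated indices. The norm $\|f\|_{H^1_a}=\|(1+\La)^{1/2}f\|_{L^2}$ is equivalent to that of $H^1$ and is preserved by $e^{-it\La}$. For a time interval $I$, set
\[
\|u\|_{S(I)}^2:=\sup_{t\in I}\|u(t)\|_{L^2}^2+\int_I\|u(t)\|_{L^6}^2+\bigl\||x|^{-1}u(t)\bigr\|_{L^2}^2\,dt .
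\]

\subsection{Linear estimates}
The next lemma, due to Burq, Planchon, Stalker, and Tahvildar-Zadeh, combines Theorem~1 (with $\alpha=\frac14$) and Theorem~3 of \cite{BPST}.

\begin{lemma}[Strichartz and smoothing estimates, \cite{BPST}]\label{L:BPST}
Let $a>-\frac14$, $2\le q\le\infty$, and $\frac2q+\frac3r=\frac32$. Then
\[
\|e^{-it\La}f\|_{L^q_tL^r_x(\R\times\R^3)}+\bigl\||x|^{-1}e^{-it\La}f\bigr\|_{L^2_{t,x}(\R\times\R^3)}\lesssim\|f\|_{L^2}.
\]
\end{lemma}

The Christ--Kiselev lemma \cite{CK} states that an integral operator $F\mapsto\int K(t,s)F(s)\,ds$ that is bounded from $L^{q_1}(I;B_1)$ to $L^{q_2}(I;B_2)$, with $q_1<q_2$ and $B_1,B_2$ Banach spaces, remains bounded when the integration is restricted to $s<t$.

\begin{lemma}[Inhomogeneous estimates]\label{L:inhom}
Uniformly over intervals $I$ and $t_0\in I$,
\begin{align}
\Bigl\|\int_{t_0}^te^{-i(t-s)\La}F(s)\,ds\Bigr\|_{S(I)}&\lesssim\|F\|_{L^{8/5}_tL^{4/3}_x(I\times\R^3)},\label{inhom0}\\
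\Bigl\|\int_Ie^{is\La}F(s)\,ds\Bigr\|_{H^1}&\lesssim\|F\|_{L^2_tW^{1,6/5}_x(I\times\R^3)}.\label{inhom1}
\end{align}
\end{lemma}

\begin{proof}
Let $TF=\int_Ie^{is\La}F(s)\,ds$. By Lemma~\ref{L:BPST} and duality, $T$ maps both $L^{8/5}_tL^{4/3}_x$ and $L^2_tL^{6/5}_x$ boundedly into $L^2$. Since $\frac85<2$, the first bound, Lemma~\ref{L:BPST}, and the Christ--Kiselev lemma give \eqref{inhom0}.

Because $2\cdot\frac65<3$, the space $C_c^\infty(\R^3\setminus\{0\})\subset D(\La)$ is dense in $W^{2,6/5}$, and its elements obey the Hardy inequality $\||x|^{-2}f\|_{L^{6/5}}\lesssim\|\nabla^2f\|_{L^{6/5}}$. Hence they obey $\|\La f\|_{L^{6/5}}\lesssim\|f\|_{W^{2,6/5}}$. For step functions $F$ with values in this space we have $\La TF=T\La F$. By density, $T$ maps $L^2_tW^{2,6/5}_x$ boundedly into $D(\La)$. Complex interpolation with $T:L^2_tL^{6/5}_x\to L^2$ gives \eqref{inhom1}, since $[L^2,D(\La)]_{1/2}=D(\La^{1/2})=H^1$.
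\end{proof}

\subsection{Local theory}
Local well-posedness in $H^1$ is known \cite{KMVZ,OSY}, but \eqref{inhom1} makes its proof short enough to include. By H\"older's and Sobolev's inequalities,
\begin{align}
\||u|^2u\|_{W^{1,6/5}}&\lesssim\|u\|_{L^6}^2\|u\|_{H^1},\label{cubic}\\
\||u|^2u-|v|^2v\|_{W^{1,6/5}}&\lesssim\bigl(\|u\|_{H^1}^2+\|v\|_{H^1}^2\bigr)\|u-v\|_{H^1}.\label{cubic2}
\end{align}

\begin{proposition}[Local well-posedness]\label{P:LWP}
For each $u_0\in H^1$ there is a unique maximal solution $u$. Its lifespan is an open interval, and $\|u(t)\|_{H^1}\to\infty$ at any finite endpoint. Mass and energy are conserved, and $(1+\La)^{1/2}u\in L^5_tL^{30/11}_x$ on compact time intervals.
\end{proposition}

\begin{proof}
Let $\Phi u$ be the right side of \eqref{duhamel}, and let $\tau=c\|u_0\|_{H^1_a}^{-4}$ with $c$ small. By \eqref{inhom1}--\eqref{cubic2}, $\Phi$ maps the ball of radius $2\|u_0\|_{H^1_a}$ in $C([-\tau,\tau];H^1_a)$ to itself, with Lipschitz constant at most $\frac12$. This gives existence and the blowup criterion. The same estimates on short intervals give uniqueness in $C_tH^1_x$. The $L^5_tL^{30/11}_x$ bound follows from \eqref{inhom1}, \eqref{cubic}, Lemma~\ref{L:BPST}, and the Christ--Kiselev lemma.

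For the conservation laws, let $\Pi_n=1_{[0,n]}(\La)$. Then $\Pi_n\Phi$ is a $\frac12$-contraction of the same ball. In the norm of $C([-\tau,\tau];H^1_a)$, its fixed point $v_n$ obeys
\[
\|v_n-u\|\le2\|(1-\Pi_n)u\|\to0.
\]
Moreover, $v_n$ is a $C^1$ curve in the range of $\Pi_n$, and $i\partial_tv_n=\La v_n-\Pi_n(|v_n|^2v_n)$. Pairing this equation with $iv_n$ and with $\partial_tv_n$ and taking real parts shows that $M(v_n)$ and $E_a(v_n)$ are constant. Now let $n\to\infty$.
\end{proof}

The rescaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ maps solutions to solutions and divides the mass by $\lambda$. It leaves the hypotheses and conclusions of Theorems~\ref{T:main} and~\ref{T:bound} unchanged. As $u_0=0$ is trivial, we may therefore make the following assumption in Sections~\ref{S:var}--\ref{S:scattering}:
\begin{equation}\label{normal}
M(u)=1\qtq{and}E_a(u)\le(1-\delta)\E_a\qtq{for some}0<\delta<1 .
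\end{equation}

\subsection{Virial identities}
Given a solution $u$, we write
\[
\rho:=|u|^2\qtq{and}p:=\Im(\bar u\nabla u).
\]

\begin{lemma}[Virial identities]\label{L:virial}
If $\phi:\R^3\to\R$ is bounded and Lipschitz, then
\begin{equation}\label{mass}
\frac{d}{dt}\int\phi\rho\,dx=2\int\nabla\phi\cdot p\,dx .
\end{equation}
Let $X(t,x)$ be a real vector field with $X(t,0)=0$. Suppose that $\partial_tX$ and $\partial_x^\alpha X$, $|\alpha|\le3$, are continuous, and bounded locally uniformly in $t$. Then
\begin{equation}\label{momentum}
\begin{aligned}
\frac{d}{dt}\int X\cdot p\,dx=\int\Bigl[&\partial_tX\cdot p+2\partial_jX_k\Re(\bar u_ju_k)-\tfrac12(\Delta\dv X)\rho\\
&-\tfrac12(\dv X)\rho^2+2a\frac{x\cdot X}{|x|^4}\rho\Bigr]\,dx .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Since $u\in C_tH^1_x\cap C^1_tH^{-1}_x$, the left side of \eqref{mass} equals $2\Re\langle\partial_tu,\phi u\rangle$. Inserting the equation gives \eqref{mass}.

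Away from $x=0$ we have $i\partial_tu+\Delta u=N$, where $N=(a|x|^{-2}-\rho)u\in C_tL^2_{\mathrm{loc}}$. For smooth functions, the relation $i\partial_tu+\Delta u=N$ implies
\[
\partial_tp_k=-2\partial_j\Re(\bar u_ju_k)+\tfrac12\partial_k\Delta\rho+2\Re(\bar Nu_k)-\partial_k\Re(\bar Nu).
\]
Mollifying $u$ and $N$ in $x$ and passing to the limit, we see that this holds for our solution in the sense of distributions on $\{x\ne0\}$. The last two terms add up to $\frac12\partial_k\rho^2+2a\rho x_k|x|^{-4}$.

Thus the time-integrated form of \eqref{momentum} holds with $X$ replaced by $\theta_\eps X$. Here $\theta_\eps\in C_c^\infty(\R^3\setminus\{0\})$ equals $1$ on $\{\eps<|x|<\eps^{-1}\}$ and obeys $|\partial^\alpha\theta_\eps|\lesssim_\alpha|x|^{-|\alpha|}$. As $|X|\lesssim_X1\wedge|x|$, we have, uniformly in $\eps$,
\[
|\theta_\eps X|\lesssim_X1\wedge|x|,\qquad|\nabla(\theta_\eps X)|\lesssim_X1,\qquad|\nabla^3(\theta_\eps X)|\lesssim_X1+|x|^{-2}.
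\]
All the integrands are therefore dominated by a multiple of $|\nabla u|^2+(1+|x|^{-2})|u|^2+|u|^4$, and we may let $\eps\to0$.
\end{proof}

One family of weights serves for both blowup and scattering. For $R\ge1$, define
\[
w_R(x):=R^2\bigl(\jp{x/R}-1\bigr),\qquad\chi_R(x):=\jp{x/R}^{-3/2},\qquad\omega(r):=r^2\wedge r^{-1}.
\]
Then $0\le w_R\le\frac12|x|^2$ and $\nabla w_R=x/\jp{x/R}$, so $|\nabla w_R|\le R\wedge|x|$. The Hessian of $w_R$ has the eigenvalue $\jp{x/R}^{-3}$ in the radial direction and the double eigenvalue $\jp{x/R}^{-1}$ in the tangential directions. Hence
\begin{gather}
\chi_R^2\,\mathrm{Id}\le\nabla^2w_R\le\jp{x/R}^{-1}\mathrm{Id},\label{hessian}\\
\Delta w_R=2\jp{x/R}^{-1}+\jp{x/R}^{-3},\qquad\Delta\Delta w_R=-15R^{-2}\jp{x/R}^{-7}.\label{laplacian}
\end{gather}
Since also $|\chi_R\Delta\chi_R|\lesssim R^{-2}\jp{x/R}^{-5}$, we obtain
\begin{equation}\label{weight-errors}
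|\Delta w_R-3\chi_R^4|+|x|^2|\Delta\Delta w_R|+|x|^2|\chi_R\Delta\chi_R|\lesssim\omega(|x|/R).
\end{equation}

\section{Variational analysis}\label{S:var}

From now on we set $b:=a\wedge0$. We first note that
\begin{equation}\label{CbCa}
C_b=C_a .
\end{equation}
Only $a>0$ needs comment. In that case $C_a\le C_0$, because $\|f\|_{\dot H^1_a}\ge\|\nabla f\|_{L^2}$. Conversely, applying \eqref{GN} to $f(\cdot-x_0)$ with $f\in C_c^\infty$ and letting $|x_0|\to\infty$ gives $C_0\le C_a$.

\begin{remark}\label{R:Q}
Suppose that $Q$ is a nonnegative optimizer for $C_b$, scaled to solve $\mathcal L_bQ+Q=Q^3$. The Pohozaev identities read $\|Q\|_{\dot H^1_b}^2=3\|Q\|_{L^2}^2=\frac34\|Q\|_{L^4}^4$. With \eqref{CbCa} they give $\|Q\|_{L^2}\|Q\|_{\dot H^1_b}=\K_a$ and $M(Q)E_b(Q)=\E_a$, which is the other form of the thresholds in \cite{KMVZ}. Our proof does not use $Q$.
\end{remark}

\begin{proposition}[Coercivity]\label{P:coercive}
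Let $u$ be a maximal solution obeying \eqref{normal}.
\begin{itemize}
\item[(i)] If $\|u_0\|_{\dot H^1_a}<\K_a$, then $u$ is global and $\|u(t)\|_{\dot H^1_a}<\K_a$ for all $t$. Moreover, every $g\in H^1$ with $|g|\le|u(t)|$ satisfies
\begin{equation}\label{coercive}
\|g\|_{\dot H^1_b}^2-\tfrac34\|g\|_{L^4}^4\gtrsim\sqrt\delta\,\|g\|_{L^6}^2 .
\end{equation}
\item[(ii)] If $\|u_0\|_{\dot H^1_a}>\K_a$, then throughout the lifespan $\|u(t)\|_{\dot H^1_a}>\K_a$ and
\begin{equation}\label{negative}
2\|u(t)\|_{\dot H^1_a}^2-\tfrac32\|u(t)\|_{L^4}^4\le-\delta\|u(t)\|_{\dot H^1_a}^2 .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Let $\gamma(t)=\|u(t)\|_{\dot H^1_a}/\K_a$. By \eqref{GN}, \eqref{thresholds}, and \eqref{normal},
\[
1-\delta\ge E_a(u)/\E_a\ge3\gamma^2-2\gamma^3=1-(1-\gamma)^2(1+2\gamma).
\]
So the continuous function $\gamma$ never equals $1$.

In case (i), it follows that $\gamma<1$, and then that $1-\gamma\ge\sqrt{\delta/3}$. The solution is global by Proposition~\ref{P:LWP}. If $|g|\le|u(t)|$, then $\|g\|_{L^2}\le1$, so \eqref{GN} and \eqref{CbCa} bound $\|g\|_{L^4}^4$ in two ways:
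\[
\|g\|_{L^4}^4\le C_a\|g\|_{\dot H^1_b}^3\qtq{and}\|g\|_{L^4}^4\le\|u(t)\|_{L^4}^4\le C_a(\gamma\K_a)^3 .
\]
Raise these to the powers $\frac23$ and $\frac13$ and multiply. This gives $\|g\|_{L^4}^4\le\frac43\gamma\|g\|_{\dot H^1_b}^2$, and \eqref{coercive} follows by Sobolev embedding.

In case (ii), we have $\gamma>1$, so $6E_a(u)\le(1-\delta)\K_a^2\le(1-\delta)\|u(t)\|_{\dot H^1_a}^2$. The left side of \eqref{negative} equals $6E_a(u)-\|u(t)\|_{\dot H^1_a}^2$.
\end{proof}

\section{Blowup}\label{S:blowup}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(ii)}]
We must show that the lifespan $I$ is bounded. Let $\A_R(t)=\int\nabla w_R\cdot p\,dx$. We apply \eqref{momentum} with $X=\nabla w_R$ and use the bounds
\[
\nabla^2w_R\le\mathrm{Id},\qquad|3-\Delta w_R|\lesssim1\wedge\tfrac{|x|^2}{R^2},\qquad|\Delta\Delta w_R|+\Bigl|\tfrac{x\cdot\nabla w_R}{|x|^4}-\tfrac1{|x|^2}\Bigr|\lesssim R^{-2}.
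\]
Together with \eqref{negative}, they give
\begin{equation}\label{A'}
\A_R'(t)\le-\delta\|u(t)\|_{\dot H^1_a}^2+CR^{-2}+C\int\bigl(1\wedge\tfrac{|x|^2}{R^2}\bigr)|u(t)|^4\,dx .
\end{equation}

Suppose first that $xu_0\in L^2$. Using \eqref{mass} with $\phi=w_R\wedge n$ and letting $n\to\infty$, we find that $\int w_R\rho\,dx$ is finite and has derivative $2\A_R$. Hence, for $t\in I$,
\[
0\le\int w_R\rho(t)\,dx\le\tfrac12\|xu_0\|_{L^2}^2+2|t|\,\|xu_0\|_{L^2}\|\nabla u_0\|_{L^2}+2\int_0^t(t-s)\A_R'(s)\,ds .
\]
Insert \eqref{A'} and let $R\to\infty$ with $t$ fixed. By dominated convergence,
\[
\delta\K_a^2t^2\le\tfrac12\|xu_0\|_{L^2}^2+2|t|\,\|xu_0\|_{L^2}\|\nabla u_0\|_{L^2},
\]
so $I$ is bounded.

Now suppose that $u_0$ is radial. By uniqueness, so is $u(t)$. The radial Sobolev inequality $\|\,|x|u\|_{L^\infty}^2\lesssim\|u\|_{L^2}\|\nabla u\|_{L^2}$ bounds the integral in \eqref{A'} by $CR^{-2}\|u\|_{\dot H^1_a}$. As $\|u\|_{\dot H^1_a}>\K_a$, we may fix $R$ so large that $\A_R'\le-\frac\delta2\|u\|_{\dot H^1_a}^2$ on $I$. We also have $1+\A_R^2\lesssim R^2\|u\|_{\dot H^1_a}^2$. Therefore
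\[
\tfrac{d}{dt}\arctan\A_R\le-c\,\delta R^{-2}\qtq{on}I,
\]
and $I$ is again bounded. (This way of concluding appears, for instance, in \cite{Yang}.)
\end{proof}

\section{An interaction Morawetz inequality}\label{S:morawetz}

In this section and the next, $u$ is a solution obeying \eqref{normal} and $\|u_0\|_{\dot H^1_a}<\K_a$. By Proposition~\ref{P:coercive}, it is global and $\|u(t)\|_{H^1}\lesssim1$.

\begin{proposition}[Interaction Morawetz inequality]\label{P:morawetz}
For every compact interval $I$ and every integer $J\ge1$,
\[
\sqrt\delta\,J\int_I\|u(t)\|_{L^4}^8\,dt\lesssim2^J+\|u\|_{S(I)}^2 .
\]
\end{proposition}

The potential is handled by the following elementary consequence of the reflection.

\begin{lemma}\label{L:reflect}
The function $h_R(x,y):=x\cdot[\nabla w_R(x+y)+\nabla w_R(x-y)]$ satisfies
\[
0\le\frac{h_R(x,y)}{|x|^2}\le\chi_R^2(x+y)+\chi_R^2(x-y)+8\,\omega\Bigl(\frac{|x|+|y|}R\Bigr).
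\]
\end{lemma}

\begin{proof}
By scaling, we may take $R=1$ and drop the subscript. Put $m=|x|+|y|$. Since $\nabla w$ is odd,
\begin{equation}\label{h}
h(x,y)=\int_{-1}^1x\cdot\nabla^2w(y+sx)\,x\,ds .
\end{equation}
Thus \eqref{hessian} gives $0\le h\le2|x|^2$. This suffices when $m\le1$, because $\chi^2(x\pm y)\ge1-\frac32m^2$.

Let $m>1$. If $|x|\ge m/4$, then $|\nabla w|\le1$ gives $h\le2|x|\le8|x|^2/m$. If $|x|<m/4$, then $|y+sx|\ge m/2$ in \eqref{h}, and \eqref{hessian} gives $h\le4|x|^2/m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:morawetz}]
For $R\ge1$, define
\[
X(t,x):=\sum_\pm\int\nabla w_R(x\pm y)\rho(t,y)\,dy\qtq{and}\M_R(t):=\int X\cdot p\,dx .
\]
Then $|X|\le2R$, so $|\M_R|\lesssim R$. Since $\nabla w_R$ is odd, $X(t,0)=0$. The spatial derivatives of $X$ are bounded and continuous. So is $\partial_tX$, because by \eqref{mass},
\[
\partial_tX(t,x)=\sum_\pm\pm2\int H_\pm\,p(t,y)\,dy,\qtq{where}H_\pm:=\nabla^2w_R(x\pm y).
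\]
Hence \eqref{momentum} applies. We suppress $t$ and estimate its terms in turn. All errors will be bounded by
\begin{align*}
e_R:={}&\sum_\pm\iint\omega\Bigl(\frac{|x\pm y|}R\Bigr)\Bigl[\rho(x)^2+\frac{\rho(x)}{|x\pm y|^2}\Bigr]\rho(y)\,dx\,dy\\
&+\iint\omega\Bigl(\frac{|x|+|y|}R\Bigr)\frac{\rho(x)}{|x|^2}\rho(y)\,dx\,dy,
\end{align*}
and the main terms will be expressed through the functions
\[
g_y^\pm(x):=\chi_R(x\pm y)f(x),\qtq{where}f:=|u|\in H^1 .
\]

\emph{Step 1: The kinetic terms.} Let $v=p/\rho$ where $\rho>0$, and $v=0$ elsewhere. Since $\bar u\nabla u=f\nabla f+i\rho v$, and $\nabla u=\nabla f=0$ almost everywhere on $\{u=0\}$, we have
\[
\Re(\bar u_ju_k)=f_jf_k+\rho v_jv_k\quad\text{almost everywhere}.
\]
The matrices $H_\pm$ are positive definite and are unchanged when $x$ and $y$ are swapped. So the part of the first two terms in \eqref{momentum} that involves $v$ is
\begin{align*}
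&2\sum_\pm\iint\rho(x)\rho(y)\,v(x)\cdot H_\pm\bigl[v(x)\pm v(y)\bigr]\,dx\,dy\\
&\qquad=\sum_\pm\iint\rho(x)\rho(y)\bigl[v(x)\pm v(y)\bigr]\cdot H_\pm\bigl[v(x)\pm v(y)\bigr]\,dx\,dy\ge0 .
\end{align*}
These integrals converge because $\rho|v|^2\le|\nabla u|^2$. For the part that involves $\nabla f$, we use \eqref{hessian} and the identity $\int\chi^2|\nabla f|^2=\int|\nabla(\chi f)|^2+\chi(\Delta\chi)f^2$. By \eqref{weight-errors}, we conclude that
\[
\int\partial_tX\cdot p+2\partial_jX_k\Re(\bar u_ju_k)\,dx\ge2\sum_\pm\int\|\nabla g_y^\pm\|_{L^2}^2\,\rho(y)\,dy-Ce_R .
\]

\emph{Step 2: The remaining terms.} By \eqref{weight-errors},
\[
-\tfrac12\int(\Delta\dv X)\rho+(\dv X)\rho^2\,dx\ge-\tfrac32\sum_\pm\int\|g_y^\pm\|_{L^4}^4\,\rho(y)\,dy-Ce_R .
\]
Next, $x\cdot X=\int h_R(x,y)\rho(y)\,dy$. As $h_R\ge0$, we have $ah_R\ge bh_R$. As $b\le0$, the upper bound in Lemma~\ref{L:reflect} then yields
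\[
2a\int\frac{x\cdot X}{|x|^4}\rho\,dx\ge2b\sum_\pm\int\bigl\||x|^{-1}g_y^\pm\bigr\|_{L^2}^2\,\rho(y)\,dy-Ce_R .
\]
We add the three estimates and apply \eqref{coercive}, which is allowed since $|g_y^\pm|\le|u|$:
\begin{equation}\label{M'}
\begin{aligned}
\M_R'+Ce_R&\ge2\sum_\pm\int\Bigl[\|g_y^\pm\|_{\dot H^1_b}^2-\tfrac34\|g_y^\pm\|_{L^4}^4\Bigr]\rho(y)\,dy\\
&\gtrsim\sqrt\delta\int\|g_y^-\|_{L^6}^2\,\rho(y)\,dy .
\end{aligned}
\end{equation}

\emph{Step 3: The main term.} Tile $\R^3$ by unit cubes $D$. Since $R\ge1$, we have $\chi_R(x-y)\gtrsim1$ for $x,y\in D$. Thus
\[
\int\|g_y^-\|_{L^6}^2\,\rho(y)\,dy\gtrsim\sum_D\|u\|_{L^2(D)}^2\|u\|_{L^6(D)}^2 .
\]
On the other hand, H\"older and Cauchy--Schwarz give
\[
\|u\|_{L^4}^8\le\Bigl(\sum_D\|u\|_{L^2(D)}\|u\|_{L^6(D)}^3\Bigr)^2\le\Bigl(\sum_D\|u\|_{L^2(D)}^2\|u\|_{L^6(D)}^2\Bigr)\sum_D\|u\|_{L^6(D)}^4 .
\]
The last sum is $\lesssim\sum_D\|u\|_{H^1(D)}^4\le\|u\|_{H^1}^4\lesssim1$. Integrating \eqref{M'} over $I$ and using $|\M_R|\lesssim R$, we obtain
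\begin{equation}\label{one-scale}
\sqrt\delta\int_I\|u(t)\|_{L^4}^8\,dt\lesssim R+\int_Ie_R(t)\,dt\qtq{for all}R\ge1 .
\end{equation}

\emph{Step 4: Summing the errors.} We have $\sum_{j\in\mathbb Z}\omega(2^{-j}r)\lesssim1$ uniformly in $r>0$. Using also $M(u)=1$ and the Hardy--Littlewood--Sobolev inequality,
\begin{align*}
\sum_{j\ge1}e_{2^j}&\lesssim\|u\|_{L^4}^4+\sum_\pm\iint\frac{\rho(x)\rho(y)}{|x\pm y|^2}\,dx\,dy+\bigl\||x|^{-1}u\bigr\|_{L^2}^2\\
&\lesssim\|u\|_{L^4}^4+\|u\|_{L^3}^4+\bigl\||x|^{-1}u\bigr\|_{L^2}^2 .
\end{align*}
By H\"older, $\|u\|_{L^3}^4\le\|u\|_{L^6}^2$ and $\|u\|_{L^4}^4\le\|u\|_{L^6}^3\lesssim\|u\|_{L^6}^2$. Hence
\[
\sum_{j\ge1}\int_Ie_{2^j}\,dt\lesssim\|u\|_{S(I)}^2 .
\]
Summing \eqref{one-scale} over $R=2,4,\dots,2^J$ completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{T:main}(i) and~\ref{T:bound}}\label{S:scattering}

\begin{proof}
Fix a compact interval $I$ and let $Z=\int_I\|u(t)\|_{L^4}^8\,dt$. Both $Z$ and $\|u\|_{S(I)}$ are finite, since $u\in C(I;H^1)$.

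Given $\eta>0$, split $I$ into at most $1+\eta^{-8}Z$ intervals $I_k$ on which $\|u\|_{L^8_tL^4_x}\le\eta$. Apply Lemma~\ref{L:BPST} and \eqref{inhom0} to the Duhamel formula based at an endpoint of $I_k$. By conservation of mass and H\"older's inequality,
\[
\|u\|_{S(I_k)}\lesssim1+\|u\|_{L^8_tL^4_x(I_k\times\R^3)}^2\|u\|_{L^{8/3}_tL^4_x(I_k\times\R^3)}\lesssim1+\eta^2\|u\|_{S(I_k)} .
\]
For small $\eta=\eta(a)$, this gives $\|u\|_{S(I_k)}\lesssim1$. Summing the squares,
\begin{equation}\label{linear-growth}
\|u\|_{S(I)}^2\lesssim1+Z .
\end{equation}
Proposition~\ref{P:morawetz} now provides a constant $C_*=C_*(a)$ such that
\[
\sqrt\delta\,JZ\le C_*\bigl(2^J+Z\bigr)\qtq{for all}J\ge1 .
\]
Taking $J=\lceil2C_*\delta^{-1/2}\rceil$, we get $Z\le2^J$.

This bound does not depend on $I$. Returning to \eqref{linear-growth}, we conclude that
\begin{equation}\label{global}
\int_\R\|u(t)\|_{L^4}^8+\|u(t)\|_{L^6}^2\,dt\le\exp\bigl(C\delta^{-1/2}\bigr).
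\end{equation}
Theorem~\ref{T:bound} follows, since $\|u\|_{L^5}^5\le\|u\|_{L^2}^{1/2}\|u\|_{L^6}^{9/2}\lesssim\|u\|_{L^6}^2$.

Finally, let $t_1<t_2$. By \eqref{inhom1}, \eqref{cubic}, and $\|u(t)\|_{H^1}\lesssim1$,
\[
\bigl\|e^{it_2\La}u(t_2)-e^{it_1\La}u(t_1)\bigr\|_{H^1}^2\lesssim\int_{t_1}^{t_2}\|u\|_{L^6}^4\|u\|_{H^1}^2\,dt\lesssim\int_{t_1}^{t_2}\|u\|_{L^6}^2\,dt .
\]
By \eqref{global}, $e^{it\La}u(t)$ converges in $H^1$ to limits $u_\pm$ as $t\to\pm\infty$. As $e^{-it\La}$ is uniformly bounded on $H^1$, the solution scatters.
\end{proof}

\end{document}
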